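# Beyond Adjustment in Summary Causal Graphs of Time Series: A Complete Criterion and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A summary causal graph records which time series act on which, but not at which lags. Complete conditions for identifying a total effect between time points from such a graph are known for adjustment formulae. We give a necessary and sufficient condition for identifiability by the whole do-calculus, for any number of interventions and effects, with or without consistency through time. It comes with an explicit formula and can be checked in polynomial time. When no two simultaneous interventions lie in the same strongly connected component, and positivity is required only of the treatments, an effect that fails the condition is identified by no formula at all. This restriction cannot be dropped: in general, deciding identifiability by an arbitrary formula is coNP-hard.

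## 1 Introduction

Predicting the result of a treatment, or of a change in a monitored system, often has to be done without an experiment. One then looks for a do-free formula that expresses the effect through the observational distribution. For time series, the available knowledge is frequently a summary causal graph (SCG), and the formula must hold in every full time causal graph (FTCG) that the SCG may stand for.

Yvernes, Devijver and Gaussier [2025a] characterized, under causal sufficiency, the effects on a single outcome that can be written as an adjustment formula. They left two questions open: multiple effects, and global identifiability, in which any formula is allowed. We address both under causal sufficiency:

- We characterize identifiability by do-calculus for arbitrary sets of interventions and effects (Theorem 1). This covers every effect identifiable by common adjustment, and strictly more. The test is pseudo-linear, and polynomial under consistency through time.
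- We prove that the same condition characterizes global identifiability in two broad situations, one of which includes all single interventions (Theorem 2).
- We prove that it does not do so in general, and that no polynomial-time condition does unless P = NP (Theorem 3).

Section 2 reviews earlier work and Section 3 fixes the setting. Sections 4 and 5 treat do-calculus and global identifiability. Section 6 adds consistency through time, and Section 7 concludes. Proofs are in the Supplementary Material.

**Running Example.** We use the thermoregulation SCG of Yvernes et al. [2025a]. The outside temperature acts on the kitchen $K$, the living room $L$ and the bathroom $B$. In addition $K\rightleftarrows L\rightleftarrows B$ and $L\to\mathrm{Of}$ (the office), and every series has a self-loop. We consider

$$Q_1=P(\mathrm{Of}_t\mid do(K_{t-2},L_{t-2},B_{t-2},L_t)),\qquad Q_2=P(\mathrm{Of}_t\mid do(L_{t-1},B_{t-1})).$$

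Neither is identifiable by common adjustment. We will see that $Q_1$ has a do-free formula and that $Q_2$ has none.

## 2 State of the Art

In a known DAG without hidden variables, the g-formula identifies every effect [Robins, 1986]. Pearl and Robins [1995] gave the sequential backdoor argument that we use for sufficiency.

For SCGs, Assaad et al. [2024] gave conditions for adjustment with a single intervention. Belciug et al. [2025] simplified these conditions and described many valid adjustment sets. Yvernes et al. [2025b] characterized common backdoor sets, allowing multiple effects. The closest result to ours is Theorem 1 of Yvernes et al. [2025a]. It states that a common adjustment set for a single outcome exists if and only if no candidate FTCG has a collider-free backdoor path within their non-conditionable set.

Do-calculus has been studied for effects between whole series [Ferreira and Assaad, 2024] and between clusters [Yvernes et al., 2025c]. Forré and Mooij [2019] treat strongly connected components as units when identifying effects in cyclic models, as our formula does.

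The distinction between a common formula and a common derivation is due to Yvernes et al. [2025d]. The two notions differ for general collections of graphs (Yvernes et al. [2026], as reported by Tikka [2026]). Kivva et al. [2026] show that do-calculus is also incomplete for general collections of input distributions.

Two further ideas are borrowed. Our necessity proof uses the fact that a linear Gaussian cycle has two parametrizations [Drton et al., 2011, Lemma 9]. The path layout of our reduction is in the style of the forbidden-pairs problem of Gabow et al. [1976].

## 3 Context

### 3.1 Notations and Elementary Notions

We use the standard notions of d-separation and of the mutilated graph $\mathcal G_{\overline{\mathbf E}\underline{\mathbf Z}}$. Paths have distinct vertices and are specified by their edges, and $\rightsquigarrow$ denotes a directed path. A path from $\mathbf X$ is *proper* if only its first vertex is in $\mathbf X$. It is a *backdoor* path if its first edge points to that vertex. A collider-free path has a unique *top*, from which both ends are reached along directed subpaths. The top may be one of the ends.

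For disjoint sets $\mathbf A,\mathbf E,\mathbf Z,\mathbf W$, the rules of do-calculus [Pearl, 1995] are:

- **R1.** $P(\mathbf a\mid do(\mathbf e),\mathbf z,\mathbf w)=P(\mathbf a\mid do(\mathbf e),\mathbf w)$ if $\mathbf A\perp\mathbf Z\mid\mathbf E,\mathbf W$ in $\mathcal G_{\overline{\mathbf E}}$.
- **R2.** $P(\mathbf a\mid do(\mathbf e,\mathbf z),\mathbf w)=P(\mathbf a\mid do(\mathbf e),\mathbf z,\mathbf w)$ if $\mathbf A\perp\mathbf Z\mid\mathbf E,\mathbf W$ in $\mathcal G_{\overline{\mathbf E}\underline{\mathbf Z}}$.
- **R3.** $P(\mathbf a\mid do(\mathbf e,\mathbf z),\mathbf w)=P(\mathbf a\mid do(\mathbf e),\mathbf w)$ if $\mathbf A\perp I_{\mathbf Z}\mid\mathbf E,\mathbf W$ in $\mathcal G_{\overline{\mathbf E}}$ with a new parent $I_z$ added to each $z\in\mathbf Z$.

The premise of R3 is written in the equivalent form used in Pearl's proof.

### 3.2 Causal Graphs in Time Series

An FTCG is a DAG on the variables $A_r$, where $A$ ranges over finitely many series and $r\in\mathbb Z$, with no edge going back in time. An edge is *instantaneous* if its ends have the same time, and *lagged* otherwise. The SCG $\mathcal G^s=(\mathcal V^s,\mathcal E^s)$ of an FTCG contains $A\to B$ when some $A_r\to B_{r'}$ is present. A *candidate* is an FTCG whose SCG is $\mathcal G^s$.

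Let $\mathcal H$ be the graph of all edges $A_r\to B_{r'}$ with $A\to B$ in $\mathcal G^s$, $r\le r'$ and $A_r\ne B_{r'}$. Every candidate is a subgraph of $\mathcal H$.

**Definition 1 (Block).** A *block* is a set $S_s=\{A_s:A\in S\}$, where $S$ is a strongly connected component of $\mathcal G^s$ and $s\in\mathbb Z$.

### 3.3 Problem Setup

Fix disjoint finite sets of vertices $\mathbf X$ (the *treatments*) and $\mathbf Y$ (the *outcomes*). Let $\mathbf B_0$ contain every vertex earlier than all of $\mathbf X\cup\mathbf Y$. Let $\mathbf B_1,\dots,\mathbf B_K$ be the remaining blocks up to the last time of the query. We sort them by time and then by a topological order of the components, so that no edge of $\mathcal H$ goes backwards in this list. Put $\mathbf X_k=\mathbf X\cap\mathbf B_k$ and $\mathbf U_k=\mathbf B_k\setminus\mathbf X$.

A *model* consists of a candidate, a kernel $k_v(\cdot\mid\mathrm{Pa}(v))$ on a finite set for each vertex, and a law $P$. Under $P$, each time slice given the past is distributed as the product of its kernels. Interventions replace kernels by point masses.

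A model has *overlap* if the kernels of the treatments are everywhere positive. It is *positive* if all its kernels are. Under overlap,

$$P(\mathbf y\mid do(\mathbf x))=\mathbb E\Big[\mathbf 1\{\mathbf X=\mathbf x,\mathbf Y=\mathbf y\}\Big/\prod_{X\in\mathbf X}k_X\Big].\tag{1}$$

**Definition 2 (Common do-calculus).** The effect is *identifiable by common do-calculus* if the term $P(\mathbf y\mid do(\mathbf x))$ can be obtained from do-free terms in finitely many steps. Each step is a marginalization, a conditioning, a use of the chain rule, or a use of R1–R3 whose premise holds in every candidate.

**Definition 3 (Global identifiability).** The effect is *identifiable under overlap* (respectively *under positivity*) if any two models with overlap (respectively any two positive models) that have the same $P$ have the same effect.

Identifiability under overlap implies identifiability under positivity.

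**Problem 1.** Decide these properties from $\mathcal G^s$, $\mathbf X$ and $\mathbf Y$, without enumerating the candidates.

## 4 Identifiability by Common Do-Calculus

### 4.1 Necessary and Sufficient Condition Based on Feedback Paths

**Definition 4.** A *feedback path* is a proper collider-free backdoor path from a treatment $X$ to an outcome, whose top lies in the block of $X$.

**Theorem 1.** The following statements are equivalent:

1. The effect $P(\mathbf y\mid do(\mathbf x))$ is identifiable by common do-calculus.
2. No candidate contains a feedback path.

In that case, every model with overlap satisfies

$$P(\mathbf y\mid do(\mathbf x))=\sum\ \prod_{k=0}^{K}P(\mathbf u_k\mid\mathbf x_k,\mathbf b_{<k}),\tag{2}$$

where the sum is over the variables outside $\mathbf X\cup\mathbf Y$, and is an integral over $\mathbf B_0$. Moreover, every effect identifiable by common adjustment satisfies 1 and 2.

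*Proof sketch.* If there is no feedback path, the earlier blocks close all backdoor paths from $\mathbf X_k$, and (2) follows one block at a time. Otherwise $\mathcal H$ contains a cycle through a treatment, with a tail leading to an outcome. On this subgraph we build two families of Gaussian interventional distributions. They have the same observational law and obey every rule that is valid in all candidates, yet their effects differ.

**Running Example.** For $Q_1$, the candidate path $L_t\leftarrow L_{t-1}\to\mathrm{Of}_t$ prevents adjustment, because $L_{t-1}$ may also be a mediator. Its top lies in an earlier block, so it is not a feedback path.

### 4.2 An Efficient Way to Decide on Identifiability

**Proposition 1.** Some candidate contains a feedback path if and only if some block contains both a treatment and an untreated vertex with a directed path, possibly trivial, to $\mathbf Y$ in $\mathcal H-\mathbf X$. This can be decided in time $O(n\log n)$, where $n=|\mathcal V^s|+|\mathcal E^s|+|\mathbf X|+|\mathbf Y|$.

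**Running Example.** In $Q_1$, the block $\{K,L,B\}_{t-2}$ is entirely treated, and $K_t$ and $B_t$ reach $\mathrm{Of}_t$ only through $L_t$. So (2) identifies $Q_1$. In $Q_2$, the path $K_{t-1}\to L_t\to\mathrm{Of}_t$ shows that no derivation exists.

## 5 Global Identifiability

### 5.1 When the Criterion Is Complete

Call an SCG *reciprocal* if $A\to B$ implies $B\to A$ whenever $A$ and $B$ are in the same component.

**Theorem 2.**

1. Suppose that no block contains two treatments. Then the effect is identifiable under overlap if and only if no candidate contains a feedback path.
2. Suppose that $\mathcal G^s$ is reciprocal. Then the same equivalence holds for arbitrary $\mathbf X$, both under overlap and under positivity.

Consider one treatment $X_s\in\mathbf B_k$ and one outcome $Y_t$, with $t\ge s$ and $Y$ a descendant of $X$ in $\mathcal G^s$. Then (2) is the adjustment formula for $\mathbf B_{<k}$. So, under overlap, the adjustment conditions of Yvernes et al. [2025a] are complete among all formulae for such a query.

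**Running Example.** The SCG is reciprocal, so no function of the observational law identifies $Q_2$, even among positive models.

### 5.2 When No Efficient Criterion Is Complete

One would like Theorem 2 to hold without hypotheses, or at least some other efficient condition to do so. The first is false, and the second would imply P = NP.

**Theorem 3.**

1. If $\mathcal G^s$ has no cycle of length two, every effect is identifiable under positivity.
2. In the SCG $X^1\to Y\to X^2\to X^1$, the effect $P(y_t\mid do(x^1_t,x^2_t))$ is identifiable under overlap, but not by common do-calculus.
3. Deciding identifiability under positivity is coNP-hard, even for one treatment and one outcome.
4. Deciding identifiability under overlap is coNP-hard, even for one outcome.

Part 2 shows that Theorem 2(1) already fails with two treatments in a block. Under positivity, the cycles of length two govern the problem. Without them every effect is identifiable. When every edge within a component lies on one, our criterion is exact. The general case is intractable.

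## 6 With Consistency Through Time

**Assumption 1 (Consistency through time).** Only FTCGs invariant under time shifts count as candidates.

Theorems 1, 2 and 3 hold unchanged under Assumption 1, and we prove them in both settings at once. Only the test for feedback paths changes.

**Proposition 2.** Under Assumption 1, some candidate contains a feedback path if and only if there exist:

- a block $S_s$ containing a treatment and an untreated vertex $F_s$;
- a child $c\in S\setminus\{F\}$ of $F$ in $\mathcal G^s$;
- a directed path $\pi$, possibly trivial, from $F_s$ to an outcome $Y_t$ in $\mathcal H-\mathbf X$, which avoids $c_t$ if $Y=F$ and $t>s$.

This can be decided in polynomial time.

Assumption 1 concerns only the graph. If the kernels must also be time-invariant, Theorem 2(2) and Theorem 3 remain true. So does Theorem 2(1), provided each component contains at most one treated series.

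## 7 Conclusion

Feedback paths are exactly the obstruction to identification by do-calculus in an SCG, for any number of interventions and effects, with or without consistency through time. In the two situations of Theorem 2 they obstruct every formula. Outside the cases of Theorem 2 and Theorem 3(1), we give no criterion for global identifiability. We have shown that none can run in polynomial time unless P = NP, but we do not know whether the problem is decidable. Hidden confounding also remains open.

# Supplementary Material

Condition $(*)$ denotes the condition of Proposition 1, or that of Proposition 2 under Assumption 1.

## A How to Build a Lasso

Call a finite subgraph of $\mathcal H$ *feasible* if some candidate contains it. Without Assumption 1, this means that it is acyclic. With Assumption 1, it means that its instantaneous edges, read as edges between series, form an acyclic graph. To obtain the candidate, add all edges of $\mathcal H$ of lag one and, under Assumption 1, all time shifts.

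A *lasso* $\mathcal L\subseteq\mathcal H$ is the union of two parts:

- a directed cycle $C$ that lies in a block and contains a treatment;
- a *tail*, that is, a possibly trivial directed path in $\mathcal H-\mathbf X$ from a vertex $f\in C$ to an outcome, meeting $C$ only at $f$.

Each vertex $v$ of $\mathcal L$ has exactly one parent $v^-$ in $\mathcal L$, so paths of $\mathcal L$ have no colliders. Let $f^+$ be the successor of $f$ on $C$. An edge of $C$ is *removable* if deleting it from $\mathcal L$ leaves a feasible graph.

**Lemma 1.** If $(*)$ holds, there is a lasso in which every edge of $C$ leaving an untreated vertex is removable, and which satisfies one of the following.

**(I)** The edge $f^-\to f$ is removable, and every path of $\mathcal L$ is feasible.

**(II)** There are an edge $g\to h$ of $C$ between two treatments and a tail vertex $h'\neq f$ with these two properties:

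- every infeasible path of $\mathcal L$ consists of the whole tail and an arc of $C$ that starts at $f$ and contains $g\to h$;
- deleting $f\to f^+$ from $\mathcal L$ and adding $g\to h'$ gives a feasible graph.

If $\mathcal G^s$ is reciprocal, $C$ can be chosen of length two.

*Proof.* In (I), the statement about paths follows once both cycle edges at $f$ are removable. Indeed, a path inside $C$ is feasible, and any other path misses one of these two edges.

Let $S_s$, $F_s$ and $\pi$ witness $(*)$. Let $T\subseteq S$ be the set of series treated at time $s$.

*Basic construction.* Take a shortest path $X\to W\rightsquigarrow F$ in $S$ from $T$ to $F$, and a cycle $C$ in $S_s$ through $X_s\to W_s$. Following this path from $W_s$ and then following $\pi$ yields a directed path from $W_s$ to $\mathbf Y$ in $\mathcal H-\mathbf X$. Its part from its last vertex on $C$ onwards is the tail.

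Without Assumption 1, every edge of $C$ is removable, so (I) holds. In a reciprocal SCG, take $C$ to be $X_s\rightleftarrows W_s$.

*Under Assumption 1.* Among all witnesses $(F,c,\pi)$ in $S_s$, choose $\pi=(\pi_0,\dots,\pi_k)$ with the fewest edges, preferring $Y\ne F$ in a tie. Let $a_i$ be the series of $\pi_i$. Minimality has three consequences.

- The $a_i$ are distinct, except possibly $a_0=a_k$. If $a_i=a_j$ with $i<j<k$, we could jump from $\pi_i$ to $\pi_{j+1}$. If $a_i=a_k$ with $0<i<k$, we could jump from $\pi_{i-1}$ to $\pi_k$.
- If $0<i<k$ and $a_i\in S$, then $a_i\in T$. Otherwise we could start with $(a_i)_s\to\pi_{i+1}$.
- No vertex other than $\pi_0$ lies in $S_s$. For interior vertices this follows from the previous point. For $\pi_k$, the trivial path would be shorter.

The series of $\pi$ that belong to $S$ form an initial segment $a_0,\dots,a_l$.

*Case 1: $k=0$ or $a_1\notin T$.* No instantaneous edge of $\pi$ joins two series of $S$. Apply the basic construction. The instantaneous edges within $S$ all occur at time $s$, where $C$ is the only cycle. The other instantaneous edges lie on a path that has left $S$ and has distinct series. So every edge of $C$ is removable, and (I) holds.

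In the remaining cases $a_1\in T$, so the first edge of $\pi$ is lagged. We take $\pi$ as the tail, with $f=F_s$.

*Case 2: $a_1\in T$ and $a_k\ne F$.* Take a path in $S$ from $a_l$ to $F$, and let $a_m$ be its last vertex among $a_1,\dots,a_l$. Let $C$ be the cycle $F\to a_1\to\dots\to a_m\rightsquigarrow F$ at time $s$. In a reciprocal SCG, take $F\rightleftarrows a_1$.

Read on series, $C\cup\pi$ has $C$ as its only cycle. An edge of $C$ can occur instantaneously in $\pi$ only if it is $a_i\to a_{i+1}$ with $1\le i<m$. Such an edge leaves a series of $T$ and does not enter $F$. All other edges of $C$ are removable, so (I) holds.

*Case 3: $a_1\in T$ and $a_k=F$.* Here $t>s$ and $a_1,\dots,a_{k-1}\in T$. Every parent $b\in S\setminus\{F\}$ of some $a_i$ with $i\ge1$ is in $T$. Otherwise $b_s\to\pi_i\rightsquigarrow\pi_k$ would have been preferred to $\pi$.

Take a shortest path in $S$, possibly trivial, from $c$ to $\{a_1,\dots,a_k\}$, and let it end at $a_m$. Let $C$ be the cycle
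$$F\to c\rightsquigarrow a_m\to\dots\to a_k=F$$
at time $s$. It contains a treatment, namely the predecessor of $F$. In a reciprocal SCG we can take $F\rightleftarrows c$: either $c$ is not among the $a_i$ and we use the edge $c\to F$, or minimality forces $c=a_{k-1}$.

Read on series, the graph formed by $C$ and the edges $a_i\to a_{i+1}$ with $i\ge1$ has all out-degrees equal to one, and $C$ is its only cycle. So a subgraph of $\mathcal L$, with any lagged edges added, is feasible unless its instantaneous edges cover $C$. The instantaneous edges of $\pi$ leave series of $T$. Hence the edges of $C$ leaving untreated vertices are removable. If the edge of $C$ entering $F$ is not instantaneous in $\pi$, then (I) holds.

Otherwise, let $\sigma$ be the set of series that $\pi$ visits at time $t$. It contains $F$ and $a_{k-1}$, which lies on $C$, and it does not contain $c$. Walk along $C$ from $c$, and let $G\to H$ be the first edge that enters $\sigma$. Neither $G$ nor $H$ equals $F$, so both are in $T$. This edge is not instantaneous in $\pi$. Put $g=G_s$, $h=H_s$ and $h'=H_t$.

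An infeasible path must contain both $f\to f^+$ and $g\to h$. It cannot contain all of $C$, so it also contains a tail edge. It therefore passes from $C$ to the tail at $f$ and omits $f^-\to f$. To cover that edge it must contain the last edge of the tail, and hence the whole tail. This is the first property in (II). The second holds because $F\to c$ is no longer covered. ∎

## B Proofs of Theorem 1 and Propositions 1 and 2

### B.1 Feedback Paths, Condition (∗) and Adjustment

Suppose a candidate contains a feedback path with top $F_s$. Let $\pi$ be its branch towards $\mathbf Y$, and let $F_s\to c_s$ be the first edge of the other branch. Under Assumption 1, if $\pi$ ends at $F_t$ with $t>s$, it cannot contain $c_t$. Otherwise the instantaneous path $c\rightsquigarrow F$ and the edge $F\to c$ would form a cycle. So $(*)$ holds.

Conversely, assume $(*)$ and take the lasso of Lemma 1. Let $X'$ be the last treatment before $f$ on $C$, and $X''$ the first one after $f$; they may coincide. The arc from $f$ to $X''$, together with the tail, is a feedback path $\tau$. This arc contains no edge between two treatments, so $\tau$ is feasible. This proves the equivalences in Propositions 1 and 2.

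The edge of $C$ entering $X''$ is removable. A candidate containing the rest of $\mathcal L$ has the proper causal path $X'\rightsquigarrow f\rightsquigarrow\mathbf Y$. In this candidate, every vertex of $\tau$ other than $X''$ is a descendant of $f$, so the adjustment criterion forbids it. Hence no common adjustment set blocks $\tau$. This proves the last claim of Theorem 1.

### B.2 Sufficiency

Assume that no candidate contains a feedback path. Write $\mathbf Y_{\ge k}$ and $\mathbf X_{\geq k}$ for the outcomes and treatments in blocks $k,\dots,K$. Put
$$R_k=P(\mathbf y_{\ge k}\mid do(\mathbf x_{\ge k}),\mathbf b_{<k}),$$
so that $R_0$ is the effect and $R_{K+1}=1$.

We claim that $\mathbf Y_{\ge k}\perp\mathbf X_k\mid\mathbf X_{>k},\mathbf B_{<k}$ in $\mathcal G_{\overline{\mathbf X_{>k}}\underline{\mathbf X_k}}$, for every candidate $\mathcal G$. Otherwise, take an open path with only its first vertex in $\mathbf X_k$. It is a backdoor path, and it has three further properties.

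- It avoids $\mathbf B_{<k}$, since its first vertex in that ancestral set would be a non-collider.
- It avoids $\mathbf X_{>k}$, whose vertices have no incoming edge.
- It has no collider, since a collider would have no descendant in the conditioning set.

Its top is an ancestor of $\mathbf X_k$ outside $\mathbf B_{<k}$, so the top lies in $\mathbf B_k$. The path is thus a feedback path, a contradiction.

We now apply R2, the chain rule, and R3. The premise of R3 holds because no vertex of $\mathbf X_{>k}$ is an ancestor of $\mathbf B_{\le k}$. This gives

$$R_k=P(\mathbf y_{\ge k}\mid do(\mathbf x_{>k}),\mathbf x_k,\mathbf b_{<k})=\sum_{\mathbf u_k\setminus\mathbf y}P(\mathbf u_k\mid\mathbf x_k,\mathbf b_{<k})\,R_{k+1}.$$

Iterating yields a common derivation of (2).

Under overlap, given $\mathbf b_0$, each conditioning event that receives positive weight has positive probability. The rules remain valid for such events, by approximating the kernels with positive ones. So (2) holds under overlap.

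### B.3 Necessity

Assume that some candidate contains a feedback path, and take the lasso of Lemma 1. For $\theta\in\{1/2,2\}$, define Gaussian kernels

$$k_v=\begin{cases}\mathcal N(\theta v^-,\theta)&v\in C,\\ \mathcal N(v^-,1)&v\in\mathcal L\setminus C,\\ \mathcal N(0,1)&v\notin\mathcal L,\end{cases}$$

where the second parameter is the variance. Let $p^\theta(\cdot\mid do(\mathbf e))$ be the normalized product of the kernels of the vertices outside $\mathbf E$. On the cycle,

$$\sum_{v\in C}\frac{(v-\theta v^-)^2}{\theta}=\Big(\theta+\frac1\theta\Big)\sum_{v\in C}v^2-2\sum_{v\in C}v\,v^-.$$

This form is positive definite and is the same for both values of $\theta$. So both families are well defined, and they have the same observational law.

Under $do(\mathbf X=\mathbf 1)$, the end of the tail has mean $\theta^d$, where $d\ge1$ is the length of the arc from $X'$ to $f$. So the two effects differ.

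We show below that both families obey every instance of R1–R3 whose premise holds in all candidates. By induction, each derivable term then has the same value in both families. Hence the effect is not derivable.

*A failed equality gives a path.* The densities are products of factors along the edges of $\mathcal L$. Hence the equality in R1 holds unless $\mathcal L$ contains:

**(i)** a path from $\mathbf A$ to $\mathbf Z$ that avoids $\mathbf E\cup\mathbf W$.

In R2, the two densities of the remaining variables differ, up to a constant, by the factor $\prod_{z\in\mathbf Z}k_z$. This factor does not affect the conditional law of $\mathbf A$ unless $\mathcal L$ contains:

**(ii)** a path from $\mathbf A$ that ends with an edge into some $z\in\mathbf Z$ and has no other vertex in $\mathbf E\cup\mathbf Z\cup\mathbf W$.

For R3, let $N$ be the set of ancestors of $\mathbf A\cup\mathbf W$ in $\mathcal L_{\overline{\mathbf E}}$, where vertices outside $\mathcal L$ are isolated. Under either intervention, the variables outside $N$ integrate to a constant. This is because the cycle is cut by the intervention, contained in $N$, or disjoint from $N$. So the equality holds unless some $z\in\mathbf Z\cap N$ is joined to $\mathbf A$ by a path $\tau$ that avoids $\mathbf E\cup\mathbf W$.

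Let $o$ be the top of $\tau$, and let $\rho$ be a shortest directed path from $z$ to $\mathbf A\cup\mathbf W$ in $\mathcal L_{\overline{\mathbf E}}$. If $o\ne z$ and $\rho$ meets $\tau$ again, it first does so at $o$, because parents are unique. So $\mathcal L$ contains one of the following:

**(iii)** a directed path from $z$ to $\mathbf A$ that avoids $\mathbf E\cup\mathbf W$;

**(iv)** a path from $a\in\mathbf A$ to $w\in\mathbf W$, with $z$ strictly between its top and $w$, and with no vertex other than $w$ in $\mathbf E\cup\mathbf W$.

*The path contradicts the premise.* In any DAG containing such a path $\omega$, the premise of the corresponding rule fails. This is immediate for (i) and (ii). For (iii) and (iv), the edge $I_z\to z$ followed by the part of $\omega$ from $z$ to $\mathbf A$ is open. In (iv), $z$ is a collider on this path, with descendant $w$. So we are done if $\omega$ is feasible.

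Otherwise (II) holds, and $\omega$ consists of the tail and an arc from $f$ that contains $g\to h$. In particular, $\omega$ is not of type (iii). Take a candidate that contains $\mathcal L$ with $f\to f^+$ deleted and $g\to h'$ added. Replace the part of $\omega$ between $g$ and $h'$ by the edge $g\to h'$.

The new path $\omega'$ has the same ends, has arrowheads at both ends, and has no new vertex. So types (i) and (ii) are preserved. Type (iv) is preserved if $z$ lies on $\omega'$ and $z\neq g$. Two cases remain.

- If $z$ is on the arc, at or before $g$, then $z\rightsquigarrow g\to h'\rightsquigarrow a$ is of type (iii).
- If $z$ is on the tail before $h'$, follow $I_z\to z\rightsquigarrow h'\leftarrow g$ and then the arc from $g$ to $a$. This path is open, because its only collider $h'$ is an ancestor of $w$.

In every case the premise fails in some candidate. This completes the proof of Theorem 1. ∎

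### B.4 Running Time

Let $\ell(A)$ be the latest time $r$ at which $A_r$ reaches $\mathbf Y$ in $\mathcal H-\mathbf X$, or $-\infty$ if there is none. Put $\mu(A)=\max_{A\to B}\ell(B)$. An untreated vertex $A_r$ reaches $\mathbf Y$ exactly when it is an outcome or $r\le\mu(A)$.

We compute $\ell$ by a priority-queue search, in the manner of Algorithm 2 of Yvernes et al. [2025a]. Give each series its latest outcome time as its initial key. Repeatedly finalize the series $B$ with the largest key, and offer each parent of $B$ its latest untreated time not exceeding $\ell(B)$. Offers are monotone in $\ell(B)$ and never exceed it, so Dijkstra's argument shows that the result is correct. Each offer is found by binary search among the runs of consecutive treated times.

Next, sort each component by decreasing $\mu$. For each block containing a treatment, check whether it contains an outcome, and scan the sorted list up to the first untreated series. The total time is $O(n\log n)$.

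For Proposition 2, run the search once for each outcome $Y_t$, and once more for each child $c$ of $Y$ with $c_t$ deleted. This takes polynomial time. ∎

## C Proof of Theorem 2

Sufficiency is part of Theorem 1. Suppose that some candidate contains a feedback path, and take the lasso of Lemma 1, with $C$ of length two in the reciprocal case. Under either hypothesis, $C$ contains exactly one treatment $X$. So (I) holds, and both $X^-\to X$ and $f^-\to f$ are removable.

All variables are binary. A *noisy copy* flips its parent with probability $1/4$.

- Model 1 omits the edge $X^-\to X$. Here $X$ is a fair coin and $f$ is a noisy copy of $f^-$.
- Model 2 omits the edge $f^-\to f$. Here $f$ is a fair coin and $X$ is a noisy copy of $X^-$.

In both models, the other vertices of $C$ copy their parents exactly, and the other tail vertices are noisy copies. All remaining variables are independent fair coins.

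The two laws coincide. In each, the arcs from $X$ to $f^-$ and from $f$ to $X^-$ are constant, and their values are fair coins that agree with probability $3/4$. Both models have overlap, and both are positive if $C$ has length two.

Under $do(\mathbf X=\mathbf 1)$, the end of the tail equals $1$ with probability greater than $1/2$ in Model 1, and with probability exactly $1/2$ in Model 2. ∎

*Time-invariant kernels.* Under Assumption 1, take an independent copy of the lasso variables for each time shift. Let $A_r$ be the finite vector of the coordinates placed at $A_r$. Both models are then time-invariant and still have the same law, and the unshifted copy separates their effects. Exact copying occurs only in the series of $C$ other than that of $X$. These series are never treated if the component has only one treated series.

## D Proof of Theorem 3

### D.1 Interactions

By (1), two models with the same law have the same effect whenever their treatment kernels agree almost surely. We condition on the past of one time slice. This leaves a single distribution with two factorizations
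$$P=\prod_c k^1_c=\prod_c k^2_c$$
along acyclic subgraphs $G_1,G_2$ of $\mathcal G^s$.

Assume for now that $P$ is positive. Delete every edge $a\to c$ of $G_i$ such that $k^i_c$ does not depend on $a$. Put $\delta_c=\log k^1_c-\log k^2_c$, so that $\sum_c\delta_c=0$.

A function has an *$ab$-interaction* if some mixed second difference in $a$ and $b$ is nonzero. We use the following fact.

**(F)** If $a\to c$ is in $G_i$, then $\log k^i_c$ has an $ac$-interaction.

Indeed, suppose it has none. For fixed values of the other parents we could write $k^i_c=\alpha(a)\beta(c)$, and summing over $c$ would make $\alpha$ constant.

*Proof of Part 1.* Let $v$ be a sink of $G_1$. Suppose that $v$ has children in $G_2$, and let $c$ be the last of them in a topological order. By (F), $\log k^2_c$ has a $vc$-interaction. No other kernel involves both $v$ and $c$. For $c\to v$ is not in $\mathcal G^s$, the vertex $v$ has no child in $G_1$, and a common child in $G_2$ would come after $c$. This contradicts $\sum_c\delta_c=0$.

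So $v$ is a sink of both graphs, and both of its kernels equal the conditional law of $v$ given all other variables. Marginalize $v$ and induct. All kernels agree, which proves Part 1.

*From positivity to overlap.* Suppose that every vertex of the slice except $x$ is treated, and that $x$ has a single parent $u$ in $\mathcal G^s$. The effect on $x$ is then the kernel of $x$, averaged over the past.

If $u\to x$ is in both graphs, both kernels equal $P(x\mid u)$. Otherwise one of the kernels does not depend on $u$. The support of $P$ is then a product set, and restricting $x$ to its support makes $P$ positive. So if the kernels of $x$ agree for all positive $P$, they also agree under overlap.

*Proof of Part 2.* Apply the last observation and the proof of Part 1 with $x=Y$. This gives identifiability under overlap. The edge $X^2_t\leftarrow Y_t$ is a feasible feedback path, so Theorem 1 excludes a derivation.

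### D.2 The Reduction

Take a 3-CNF formula with $n$ variables and $m$ clauses. We first build a DAG, the *spine*, with *hubs* $x=h_0,h_1,\dots,h_{n+m}=w$.

- For each variable $i$ and each of its two literals, add a directed *branch* from $h_{i-1}$ to $h_i$. It contains one vertex $z_o$ for each occurrence $o$ of that literal. Auxiliary vertices separate the $z_o$ from one another and from the hubs, and each branch has at least one auxiliary vertex. Let $a_o$ be the predecessor of $z_o$.
- For each occurrence $o$ in clause $j$, add a path $p_o\to v_o\to q_o$, where $p_o=h_{n+j-1}$ and $q_o=h_{n+j}$.

The SCG consists of the spine, one more vertex $u$, and the following edges:

- $w\to u$;
- $u\to c$ for every spine vertex $c$ other than the $v_o$;
- $p_o\to z_o$ and $z_o\rightleftarrows v_o$ for every occurrence $o$.

The only parent of $x$ is $u$.

**Lemma 2.** If the formula is satisfiable, there is a positive $P$ in which $x$ and $u$ are dependent and which has two factorizations. In the first, $x$ has no parent. In the second, $u$ has no parent and $u\to x$.

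*Proof.* Fix a satisfying assignment. Follow the spine from $x$ to $w$ through the branches of the false literals. In each clause, pass through some $v_o$ whose literal is true, and let $O$ be the set of these occurrences. The vertices $z_o$ with $o\in O$ are not on this path $c_0\to\dots\to c_M$.

Let $P_0$ be the law in which $c_0=x$ is a fair coin and each of $c_1,\dots,c_M,u$ is a noisy copy of its predecessor. Then $x$ and $u$ are dependent. By the Markov property,

$$P_0=P_0(u)\,P_0(c_0\mid u)\prod_{i\ge1}P_0(c_i\mid c_{i-1},u).\tag{3}$$

Let $r(z\mid u)$ flip $u$ with probability $\varepsilon$. For $o\in O$, invert the $2\times2$ stochastic matrix $r$ to solve

$$P_0(v_o\mid p_o,u)=\sum_z r(z\mid u)\,g_o(v_o\mid p_o,z).$$

The solution $g_o$ sums to one over $v_o$, and it is positive for small $\varepsilon$. Put

$$P=P_0\prod_{o\in O}\frac{r(z_o\mid u)\,g_o(v_o\mid p_o,z_o)}{P_0(v_o\mid p_o,u)},$$

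and let all unused vertices be independent fair coins.

Each fraction is a kernel for $z_o$ given $u,p_o,v_o$. This gives the first factorization: the chain from $x$ to $u$, followed by the $z_o$. Substituting (3) cancels the denominators and gives the second: first $u$, then the $z_o$, then the path. Both use only edges of the SCG. ∎

**Lemma 3.** If a positive $P$ has two factorizations with $\delta_x\neq0$, the formula is satisfiable.

*Proof.* We begin with an observation about the vertices $v_o$.

**(A)** If $v_o\to z_o$ is in neither graph, then $\delta_{z_o}+\delta_{v_o}$ does not depend on $v_o$.

Under this hypothesis, only $\delta_{v_o}$ and $\delta_{q_o}$ can involve $v_o$, and $\delta_{q_o}$ involves neither $p_o$ nor $z_o$. So $\delta_{v_o}$ has no interaction between $v_o$ and a parent of $v_o$. By (F), $v_o$ has the same parents in both graphs. Hence $\delta_{v_o}=0$, which proves (A).

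Fix from now on a value of $u$ at which $\delta_x\not\equiv0$. Both kernels of $x$ are normalized, so $\delta_x$ depends on $x$.

Partition the vertices into *units*: the pairs $\{z_o,v_o\}$, and singletons for all other vertices. Put $\Delta_U=\sum_{c\in U}\delta_c$. With $u$ fixed, $\Delta_U$ is a function of the following set of variables:

- $\{a_o,p_o,z_o,v_o\}$ if $U$ is a pair;
- $c$ and its parents in the spine if $U=\{c\}$ is a spine vertex;
- $\{w\}$ if $U=\{u\}$.

Any two of these sets share at most one vertex. Since $\sum_U\Delta_U=0$, no $\Delta_U$ has an interaction. So each $\Delta_U$ is a sum of functions of one variable.

Call a spine vertex *live* if the function $\Delta_U$ of its own unit depends on it. The vertex $x$ is live. If $c\ne w$ is live, then $\Delta_U$ also depends on $c$ for some other unit $U$, and $U$ contains a spine child of $c$.

**(B)** Suppose that $U\neq\{u\}$ and that $\Delta_U$ depends on some $c\notin U$. Then each $G_i$ contains a directed path from $c$ to a live vertex of $U$, with all vertices after $c$ in $U$.

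To see this, write $\Delta_U=\phi+\psi$, where $\phi$ is a function of the live vertices of $U$ and $\psi$ is a function of the variables outside $U$. The product $\kappa^i=\prod_{b\in U}k^i_b$ is a probability distribution on $U$, and $\kappa^1=\kappa^2e^{\phi+\psi}$. Therefore

$$e^{-\psi}=\mathbb E_{\kappa^2}\big[e^{\phi}\big],\qquad e^{\psi}=\mathbb E_{\kappa^1}\big[e^{-\phi}\big].$$

Since $\psi$ depends on $c$, the law of the live vertices depends on $c$ under each $\kappa^i$. This proves (B).

*Variables.* Let $c$ be a live vertex that precedes $h_n$ in the spine. We claim that it has a live spine child $c'$, with $c\to c'$ in both graphs. Take another unit $U$ such that $\Delta_U$ depends on $c$. If $U$ is a singleton, the claim is (B).

Otherwise $U=\{z_o,v_o\}$ and $c=a_o$, and both paths given by (B) begin with $a_o\to z_o$. If $z_o$ were not live, both would continue with $z_o\to v_o$, and $v_o$ would be live. Then $v_o\to z_o$ would be in neither graph, contradicting (A). So $z_o$ is live, and the claim holds.

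Thus every live $z_o$ is an ancestor of $h_n$ in both graphs. Also, there is a spine path of live vertices from $x$ to $h_n$. It uses one branch for each variable, and we declare the literals of these branches false. Under this assignment, the literal of $o$ is true whenever $z_o$ is not live.

*Clauses.* Suppose that $p=h_{n+j-1}$ is live and is a descendant of $h_n$ in both graphs, as is the case for $j=1$. Then $\Delta_{\{z_o,v_o\}}$ depends on $p$ for some occurrence $o$ in clause $j$.

Suppose that $z_o$ were live. It would be an ancestor of $p$ in both graphs, so neither path given by (B) could reach it. Both paths would be $p\to v_o$, with $v_o$ live. By acyclicity, $v_o\to z_o$ would be in neither graph, contradicting (A). So $z_o$ is not live, and clause $j$ is satisfied.

By (B), $v_o$ is then live and is a descendant of $p$ in both graphs. The only other unit whose function can depend on $v_o$ is $\{h_{n+j}\}$. By (B) again, $h_{n+j}$ is live and is a child of $v_o$ in both graphs. Induction on $j$ shows that every clause is satisfied. ∎

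*Proof of Parts 3 and 4.* For Part 3, use the query $P(u_t\mid do(x_t))$. For Part 4, use the effect on $x_t$ of intervening on all other vertices at time $t$.

Suppose that the formula is satisfiable. Repeat the distribution of Lemma 2 independently at each time, and add all edges of lag one to both graphs. The two resulting models are positive and time-invariant, and they satisfy Assumption 1. The first query equals $P(u\mid x)$ in one model and $P(u)$ in the other. The second equals $P(x)$ in one and $P(x\mid u)$ in the other. So neither query is identifiable.

Suppose that the formula is unsatisfiable. By Lemma 3, any two positive models with the same law have the same kernel at $x_t$, almost surely. By (1), the first query is identifiable under positivity. By the passage to overlap in Section D.1, the second query is identifiable under overlap.

The SCG has size linear in the formula, so both problems are coNP-hard, with or without Assumption 1. ∎
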